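# Synthetic spectra via the magnitude-path spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each page of the magnitude-path spectral sequence determines a homotopy theory of generalized metric spaces, and another of directed graphs. We identify the stabilizations of all these theories, over every field. For bigraded path homology over $\mathbb F_p$, the Spanier–Whitehead category of finite acyclic directed graphs is the category of finite effective $p$-local synthetic spectra, which encodes the classical Adams spectral sequence. For page $r+1$ with $r\ge2$, one obtains all finite $p$-local synthetic spectra with an $r$-th root of $\tau$ adjoined. In particular, the stable maps between spheres built from directed graphs are the synthetic stable stems. We also determine the universal homology theory on arbitrary metric spaces and directed graphs: its target is a completion of the category generated by the finite theory.

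## 1. Introduction

The tuples of points in a metric space or directed graph form a simplicial set, filtered by the lengths of the tuples. The spectral sequence of this filtration is the *magnitude-path spectral sequence* (MPSS). Its first page is the magnitude homology of Hepworth and Willerton [HW], and Asao [As1] found the path homology of [GLMY] along one row of its second page. Each later page is a homology theory with its own notion of homotopy [As2, HR]. This paper identifies the stable homotopy theories to which these homology theories belong.

#### The homotopy theories of the pages

Let $\mathbb N\mathbf{Met}$ be the category of generalized metric spaces with distances in $\mathbb N\cup\{\infty\}$. It contains the category $\mathbf{DiGraph}$ of directed graphs. Write $\mathcal E_r$ for the class of *$r$-quasi-isomorphisms*, the maps inducing an isomorphism on page $E^{r+1}$.

Building on [CDKOSW], Hepworth and Roff [HR] made $\mathbf{DiGraph}$ a cofibration category with weak equivalences $\mathcal E_1$. Livernet, Roff and Whitehouse [LRW] did the same for $\mathbb N\mathbf{Met}$ and every $\mathcal E_r$, and constructed homotopy pushouts, suspensions and spheres. They end by proposing to study the $\infty$-categories $\mathbf{DiGraph}[\mathcal E_r^{-1}]$ as $r$ varies. They also propose a comparison with the localization at cubical weak equivalences, which is the $\infty$-category of spaces by [EIXYZ].

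#### Synthetic spectra

Fix a coefficient field $\Bbbk$ of characteristic $p\ge0$. Let $\mathrm{Syn}$ be Pstrągowski's category of synthetic spectra based on $H\Bbbk$ [Ps], localized at $p$ (rationalized if $p=0$). It has bigraded spheres $S^{n,w}$ and a map $\tau\colon S^{0,-1}\to S^{0,0}$. Inverting $\tau$ gives $p$-local spectra, and the $\tau$-Bockstein spectral sequence is the Adams spectral sequence.

Write $\mathrm{Syn}_r=\mathrm{Syn}[\tau^{1/r}]$ for the result of adjoining an $r$-th root of $\tau$ (Definition 2.3.1). It is generated by invertible objects $\mathbb S(j)$, $j\in\mathbb Z$; when $r=1$ these are the spheres $S^{0,-j}$. We call $\mathbb S(j)$ *effective* if $j\ge0$ or $r\ge2$. The effective spheres generate a stable subcategory $\mathrm{Eff}^f_r$ and a localizing subcategory $\mathrm{Eff}_r$.

#### Our main results

The analogues of finite complexes are the finite spaces and graphs without directed cycles, since these are the ones with finite nerve.

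**Theorem A** (Theorems 5.1.1 and 7.2.3). *Let $\mathbf C$ be the category of finite acyclic $\mathbb N$-metric spaces, or of finite acyclic directed graphs. For every $r\ge1$, the Spanier–Whitehead category of $\mathbf C[\mathcal E_r^{-1}]$ is equivalent to $\mathrm{Eff}^f_r$.*

In $\mathrm{Syn}_r$ there is a factorization $p=\tau^r\tilde p$, where $\tau$ now denotes the adjoined root.

**Theorem B** (Theorems 6.2.2 and 7.2.3). *On $\mathbb N\mathbf{Met}$, and on $\mathbf{DiGraph}$, there is a universal homology theory that inverts $\mathcal E_r$ and preserves homotopy pushouts and filtered colimits. Its target is the $\tilde p$-completion of $\mathrm{Eff}_r$.*

This answers the closing question of [LRW] stably. The cubical theory stabilizes to spectra, whereas the theories of the pages stabilize to a deformation of spectra, in which $r$ is a ramification index. For $p>0$, the Adams filtration of a stable homotopy class measures how far it can raise the length filtration (Corollary 5.2.1). For $p=0$, the category $\mathrm{Syn}_r$ is the derived category of filtered rational complexes, which links the MPSS to the homotopy theories of [CELW]. We do not identify the unstable localizations, and we treat only field coefficients.

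The main step is to show that two constructions are inverse up to double suspension. One passes from a metric space to its filtered nerve. The other builds a directed acyclic space from a filtered complex. So after stabilization a metric space carries no information beyond its filtered nerve.

#### Earlier work

We use the causal posets of Tajima and Yoshinaga [TY], which develop an idea of Asao and Izumihara [AI]. Kaneta and Yoshinaga [KY] produced double suspensions in magnitude homology by adjoining a top and a bottom to a poset; our double cone is a filtered version of this. The cones in Section 2 are spectral versions of those in [CELW]. Proposition 2.2.1 is close in spirit to the derived categories of Patchkoria and Pstrągowski [PP]. For filtered models and cellularity of synthetic spectra, see [BHS, La].

#### The structure of the paper

Section 2 describes $\mathrm{Syn}_r$ by filtered spectra, and Section 3 constructs the comparison functor. Section 4 contains the geometric constructions. Sections 5 and 6 prove the two theorems for metric spaces, and Section 7 treats directed graphs.

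## 2. Filtered spectra and synthetic spectra

In this section we present the target category as a localization of finite filtered spectra. Throughout, $r\ge1$ is fixed. The class $\mathcal E_r$ depends on $\Bbbk$ only through $p$, so we take $\Bbbk$ to be the prime field. We write $H_*$ for homology with coefficients in $\Bbbk$, and $\Lambda$ for $\mathbb Z_{(p)}$, which is $\mathbb Q$ if $p=0$.

### 2.1. Localizing filtered spectra

Let $\mathrm{Fil}=\mathrm{Fun}((\mathbb Z,\le),\mathrm{Sp})$, with the Day convolution. Put $Y(w)_\ell=Y_{\ell-w}$ and $\mathrm{gr}_\ell Y=Y_\ell/Y_{\ell-1}$, and let $\tau\colon Y(1)\to Y$ be the transition map. We regard a spectrum $P$ as the filtered spectrum equal to $0$ in negative levels and $P$ in the others. Thus $S^n(w)$ is an $n$-sphere appearing in level $w$.

Let $\mathcal F^+$ consist of the filtered spectra vanishing in all sufficiently low levels. Let $\mathcal F\subset\mathcal F^+$ consist of those that are also levelwise finite and eventually constant. Write $t=\tau^r$, write $Y/t$ for the cofibre of $t\colon Y(r)\to Y$, and put $\sigma Y=\Sigma Y(r)$.

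**Definition 2.1.1.** Put
$$D_{n,\ell}(Y)=\operatorname{im}(H_nY_\ell\to H_nY_{\ell+r}).$$
Let $W_r$ be the class of maps inducing isomorphisms on $D$, and call $Y$ *acyclic* if $D(Y)=0$. A map $A\to B$ is a *cofibration* if $H_*(A/t)\to H_*(B/t)$ is injective in every level.

Replacing the functors $Y\mapsto H_nY_\ell$ by the functors $Y\mapsto[T,Y]$, for $T\in\mathcal F$, defines *split equivalences* and *split cofibrations* in $\mathcal F$.

**Lemma 2.1.2.** *For a map $f$ in $\mathcal F^+$, the following are equivalent.*

*(a) $f\in W_r$.*

*(b) $f$ induces an isomorphism on page $E^{r+1}$ of the homology spectral sequence.*

*(c) $f$ induces a quasi-isomorphism on $H_*(Y/t)$, with the differential given by $Y/t\to\sigma Y\to\sigma(Y/t)$.*

*The split versions of (a) and (c) are also equivalent.*

*Proof.* Index $E^{r+1}$ by total degree and level. The $r$-th derived couple is a long exact sequence
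$$\cdots\to E^{r+1}_{n+1,\ell+r}\to D_{n,\ell-1}\to D_{n,\ell}\to E^{r+1}_{n,\ell}\to D_{n-1,\ell-r-1}\to\cdots.$$
The five lemma gives (a)⇒(b). It gives the converse by induction on $\ell$, starting where $D$ vanishes. For (c), use the first derived couple of $t$ in the same way. This also works in the split case, since $[T(\ell),Y]=0$ for $\ell\ll0$. ∎

We use the following result, dual to [Ci, Proposition 7.5.6]. Suppose an $\infty$-category with an initial object has weak equivalences satisfying two-out-of-three, and cofibrations closed under composition and containing the equivalences and initial maps. Suppose that cofibrations and trivial cofibrations admit and are stable under cobase change, and that every map is a cofibration followed by a weak equivalence. Then the localization has finite colimits, and the localization functor preserves the initial object and pushouts along cofibrations. A functor to a finitely cocomplete $\infty$-category that preserves these and inverts weak equivalences induces a right exact functor on the localization.

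Let $\mathcal D_r=\mathcal F[W_r^{-1}]$ and $\mathcal D_r^+=\mathcal F^+[W_r^{-1}]$. Let $\mathcal K_r$ be the localization of $\mathcal F$ at the split equivalences. We denote each localization functor by $\gamma$.

**Proposition 2.1.3.** *These three categories are stable, and $\gamma$ preserves pushouts along the corresponding cofibrations. The cofibre of $\gamma(f)$ is $\gamma\operatorname{cofib}(ft)$, and $\Sigma\gamma\simeq\gamma\sigma$. Every morphism has the form $\gamma(b)^{-1}\gamma(a)$ with $b$ a weak equivalence.*

*Proof.* We use the same argument in all three cases. A map $A\to B$ is a cofibration exactly when the connecting map $B/A\to\Sigma A$ vanishes on $H_*(-/t)$. So cofibrations are stable under cobase change. By Lemma 2.1.2(c), a cofibration is trivial exactly when its cofibre is acyclic.

The map $t$ on $S^0/t$ is null, because $S^0/t$ vanishes in levels $\ge r$. Tensoring with $A$ shows that $A/t$ is acyclic and that $A\to A/t$ is a cofibration. Hence $f\colon A\to B$ has the required factorization $A\to B\oplus A/t\to B$. The cofibre of the first map is $\operatorname{cofib}(ft)$. Taking $B=0$ gives $\Sigma\gamma\simeq\gamma\sigma$, so suspension is invertible and the localization is stable.

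Finally, let $b\colon A\to B$ be a weak equivalence and $f\colon A\to B'$ any map. Pushing out $A\to B\oplus A/t$ along $f$ rewrites $\gamma(f)\gamma(b)^{-1}$ in the stated form. ∎

Level $\ell+r$ of $\operatorname{cofib}(ft)$ is $B_{\ell+r}/A_\ell$. It follows that $D$ descends to a homological functor on $\mathcal D_r$ and $\mathcal D_r^+$. In particular, $\gamma$ inverts only the maps in $W_r$.

**Lemma 2.1.4.** *For $Y\in\mathcal F$, the object $\gamma Y\in\mathcal D_r$ is a finite iterated extension of spheres $S^n(w)$ and of cofibres of maps $S^n(w')\to S^n(w)$ with $w'>w$. Only pairs $(n,w)$ with $H_n(\mathrm{gr}_wY)\ne0$ are needed.*

*Proof.* The filtered complex $H\Bbbk\otimes Y$ is a finite sum of *bars* $\Sigma^n\Bbbk(w)$ and $\Sigma^n\Bbbk(w)/\tau^j$. We induct on their number; if there are none, $Y$ is acyclic.

Choose a bar with $n$ minimal and, subject to this, $w$ maximal. Then $Y_w$ has no homology below degree $n$, and $Y_{w+j}/Y_w$ has none below degree $n+1$. Maps $S^n(w)\to Y$ are classified by $\pi_nY_w$, and maps $S^n(w)/\tau^j\to Y$ by $\pi_{n+1}(Y_{w+j}/Y_w)$. By the $p$-local Hurewicz theorem, a nonzero multiple of the inclusion of the bar is induced by such a map $V\to Y$. This map is split injective on chains, so it is a cofibration, and its cofibre has fewer bars.

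If $V=S^n(w)/\tau^j$, then $V$ is acyclic for $j\le r$. For $j>r$, the object $\gamma V$ is the cofibre of $\tau^{j-r}\colon S^n(w+j-r)\to S^n(w)$. ∎

### 2.2. Comparison with synthetic spectra

Let $\mathcal P$ be the category of finite spectra. Call a cofibre sequence in $\mathcal P$ *exact* if it is short exact on $H_*$. A synthetic spectrum is an additive functor $\mathcal P^{op}\to\mathrm{Sp}$ taking exact sequences to fibre sequences [Ps, Theorem 2.8 and §4.1]. Our category $\mathrm{Syn}$ consists of the $\Lambda$-local ones. The object represented by $P$ is written $\nu P$, and $S^{n,w}=\Sigma^{n-w}\nu S^w$.

**Proposition 2.2.1.** *There is an equivalence $\mathrm{Ind}(\mathcal D_1)\simeq\mathrm{Syn}$ taking $S^n(w)$ to $S^{n,n-w}$.*

*Proof.* Here $t=\tau$. We first identify $\mathcal K_1$. The maps $f\colon T\to Y$ with $\tau f=0$ form an ideal $I$ in $\mathrm{Ho}\,\mathcal F$. By the Yoneda lemma, the split equivalences are the maps inverted in $\mathrm{Ho}\,\mathcal F/I$. Conversely, a map in $I$ factors through $T/\tau$, so it vanishes in $\mathcal K_1$. Thus $\mathrm{Ho}\,\mathcal K_1=\mathrm{Ho}\,\mathcal F/I$.

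Let $\iota\colon\mathcal P\to\mathcal K_1$ be the restriction of $\gamma$. Since $\Sigma^n\iota P=\gamma((\Sigma^nP)(n))$, we obtain
$$\mathrm{Hom}(\Sigma^n\iota P,\iota P')=\begin{cases}[\Sigma^nP,P']&n\ge0,\\0&n<0.\end{cases}$$
The comparison $\Sigma\gamma Y\to\gamma\Sigma Y$ is $\pm\tau$. So this computation shows that $\iota$ is fully faithful, with connective mapping spectra.

Define $Y^{\le m}_\ell=Y_{\min(\ell,m)}$. The map $Y^{\le m-1}\to Y^{\le m}$ is a split cofibration, because its connecting map is divisible by $\tau$. So $\gamma Y$ has a natural finite filtration with quotients
$$\Sigma^m\iota(\Sigma^{-m}\mathrm{gr}_mY).\tag{1}$$
Hence $\iota\mathcal P$ generates $\mathcal K_1$, and the restricted Yoneda functor identifies $\mathrm{Ind}(\mathcal K_1)$ with the category of additive functors $\mathcal P^{op}\to\mathrm{Sp}$.

Under this identification $\mathrm{Syn}$ is the right orthogonal of a thick subcategory $\mathcal A\subset\mathcal K_1$. Its generators are the total cofibres of $\iota$ applied to exact sequences, and the objects $\iota P/u$ for integers $u$ invertible in $\Lambda$. On the other hand, $\mathcal K_1\to\mathcal D_1$ is exact, and it is the Verdier quotient by the acyclic objects. By [NS, §I.3], it suffices to show that these are precisely the objects of $\mathcal A$.

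The generators of $\mathcal A$ are acyclic. Conversely, let $A$ be acyclic and zero below level $m$. Obtain $A'\to A$ by replacing $A_m$ with $0$. The cofibre is $A_m(m)/\tau$, which vanishes in $\mathcal K_1$. This cofibre sequence is exact on each $\mathrm{gr}_\ell$, because $H_*A_m\to H_*A_{m+1}$ is zero. By (1), $A'\to A$ is an equivalence modulo $\mathcal A$.

Repeating this step reduces to $A=P(m)$ with $H_*P=0$. Such a $P$ is annihilated by an integer $u$ invertible in $\Lambda$. Then $\iota P$ is a retract of $\iota P/u$, so $A\in\mathcal A$. ∎

### 2.3. Roots of $\tau$

An object $Y\in\mathcal F$ is acyclic exactly when $t$ is null on $H\Bbbk\otimes Y$, as one sees from the bars. So acyclic objects form a tensor ideal. By the cofibre formula, $W_r$ is stable under tensor products, and $\mathcal D_r$ is symmetric monoidal with exact tensor product. The equivalence of Proposition 2.2.1 is symmetric monoidal, being induced by $\iota$.

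The assignment $j\mapsto\gamma S^0(j)$ extends to a colimit-preserving symmetric monoidal functor $\mathrm{Fil}\to\mathrm{Ind}(\mathcal D_r)$. It takes the invertible compact generators of $\mathrm{Fil}$ to compact generators, by Lemma 2.1.4 and the relation $\gamma S^n(w)\simeq\Sigma^n\gamma S^0(w-rn)$. Monadicity [MNN, Proposition 5.29] therefore gives
$$\mathrm{Ind}(\mathcal D_r)\simeq\mathrm{Mod}_{R_r}(\mathrm{Fil}),\qquad (R_r)_\ell=\mathrm{map}_{\mathcal D_r}(S^0(\ell),S^0).$$
In particular, $\mathrm{Syn}$ is the category of modules over the filtered synthetic sphere $R=R_1$.

**Definition 2.3.1.** Let $\delta\colon\mathrm{Fil}\to\mathrm{Fil}$ be the symmetric monoidal functor $(\delta Y)_\ell=Y_{\lfloor\ell/r\rfloor}$, which takes $\tau$ to $\tau^r$. Put $\mathrm{Syn}_r=\mathrm{Mod}_{\delta R}(\mathrm{Fil})$, and let $\mathbb S(j)$ be the free module on $S^0(j)$.

**Proposition 2.3.2.** *There is an equivalence $\mathrm{Ind}(\mathcal D_r)\simeq\mathrm{Syn}_r$ taking $S^n(w)$ to $\Sigma^n\mathbb S(w-rn)$. Moreover,*
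$$\mathrm{Hom}_{\mathcal D_r}(S^n(w),S^0)\cong\mathrm{Hom}_{\mathcal D_1}(S^n(\lfloor w/r\rfloor),S^0).$$

*Proof.* The right adjoint of $\delta$ is $(\rho Y)_\ell=Y_{r\ell}$. We have $\delta W_1\subset W_r$ and $\rho W_r\subset W_1$, so the adjunction descends to $\mathcal D_1$ and $\mathcal D_r$. Since $\rho\delta\simeq\mathrm{id}$, the functor $\delta\colon\mathcal D_1\to\mathcal D_r$ is fully faithful. It induces a map of filtered rings $\delta R\to R_r$. In level $\ell$, with $j=\lfloor\ell/r\rfloor$, this is
$$\mathrm{map}_{\mathcal D_1}(S^0(j),S^0)\xrightarrow{\ \simeq\ }\mathrm{map}_{\mathcal D_r}(S^0,S^0(-rj))\to\mathrm{map}_{\mathcal D_r}(S^0,S^0(-\ell)).$$
The second map is an equivalence because $\rho$ inverts $S^0(-rj)\to S^0(-\ell)$. The same adjunction gives the last formula. ∎

We now regard $\mathcal D_r$ as a subcategory of $\mathrm{Syn}_r$. Then $\mathrm{Eff}_r^f$ is generated by the $S^n(w)$ with $0\le n\le w$, or equally by those with $1\le n\le w$.

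If $p=0$, exact sequences split rationally and the sheaf condition is vacuous. Then $R=\delta R=H\mathbb Q$, so $\mathrm{Syn}_r$ is the derived category of filtered rational complexes.

## 3. Homotopy pushouts and stabilization

In this section we show that the filtered nerve induces an exact, conservative functor on Spanier–Whitehead categories.

### 3.1. The filtered nerve

An *$\mathbb N$-metric space* is a set $X$ with a function $d\colon X\times X\to\mathbb N\cup\{\infty\}$ that satisfies the triangle inequality and vanishes exactly on the diagonal. Maps are $1$-Lipschitz. The space is *acyclic* if $d(x,y)+d(y,x)=\infty$ whenever $x\ne y$. Let $\mathbf M$ be the category of finite acyclic spaces.

The nerve $\mathcal NX$ has as simplices the tuples $(x_0,\dots,x_n)$ of finite *length* $\sum d(x_{i-1},x_i)$. Those of length at most $\ell$ form $F_\ell\mathcal NX$. We call $X$ *connected* if $\mathcal NX$ is. Put
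$$NX=\Sigma^\infty_+F_\bullet\mathcal NX\in\mathcal F^+.$$
This lies in $\mathcal F$ when $X\in\mathbf M$. Its homology spectral sequence is the MPSS, so $\mathcal E_r=N^{-1}W_r$ by Lemma 2.1.2.

Two maps are *$r$-homotopic* if they are joined by a zigzag of pairs $f,f'$ with $d(fx,f'x)\le r$ for all $x$. By Asao's theorem, $r$-homotopy equivalences belong to $\mathcal E_r$ [As2; LRW, §3.3].

The *weight* of a simplex in a filtered simplicial set is the first level containing it. The following criterion is the idea behind the exactness theorem of [LRW, §4.1].

**Lemma 3.1.1.** *Let $K\subset L$ be filtered simplicial sets, with the induced filtration on $K$. Suppose their normalized chains admit a filtered linear retraction $\pi$ such that $\partial\pi-\pi\partial$ lowers weight by at least $r$. Then $\Sigma^\infty_+K\to\Sigma^\infty_+L$ is a cofibration. This applies if, whenever a nondegenerate simplex outside $K$ has a face in $K$, that face has weight smaller by at least $r$.*

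*Proof.* The map $\pi$ is a chain retraction on each $F_\ell/F_{\ell-r}$. For the last statement, let $\pi$ kill the simplices outside $K$. ∎

### 3.2. Cylinders and the Spanier–Whitehead category

For $f\colon A\to B$, let $\mathrm{Cyl}(f)$ be $B\sqcup A$, with $d(b,a)=d(b,fa)+r$ and $d(a,b)=\infty$. For a span $B\xleftarrow{f}A\xrightarrow{f'}B'$, put $\mathrm{Cyl}(f,f')=\mathrm{Cyl}(f)\cup_A\mathrm{Cyl}(f')$. This is the short mapping cylinder of [LRW, §7.2], and we call its defining square a *cylinder square*.

**Proposition 3.2.1.** *Let $\mathbf C$ be $\mathbf M$ or $\mathbb N\mathbf{Met}$. Then $\mathbf C[\mathcal E_r^{-1}]$ has finite colimits. Let $F$ be a functor from $\mathbf C$ to a stable $\infty$-category that inverts $\mathcal E_r$, sends $\emptyset$ to $0$, and takes cylinder squares to pushouts. Then $F$ induces a right exact functor on $\mathbf C[\mathcal E_r^{-1}]$. The functor $\gamma N$ has these properties.*

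The existence of finite colimits for $\mathbb N\mathbf{Met}$ follows from [LRW, §6]. We give a proof that will also apply to directed graphs.

*Proof.* We begin with three facts.

1. The inclusion $B\to\mathrm{Cyl}(f)$ is an $r$-homotopy equivalence, with retraction $a\mapsto fa$.
2. The map $NA\to N\mathrm{Cyl}(f)$ is a cofibration, by Lemma 3.1.1.
3. The functor $N$ takes cylinder squares to levelwise pushouts, since no simplex meets both $B$ and $B'$.

By (2) and (3), $\gamma N$ takes cylinder squares to pushouts.

Call a map *flat* if all its cobase changes exist and $\gamma N$ takes the resulting squares to pushouts (compare [BB]). Flat maps include isomorphisms and initial maps. They are closed under composition and cobase change, and flat maps in $\mathcal E_r$ are stable under cobase change.

Factor $f'\colon A\to B'$ as $A\to\mathrm{Cyl}(\mathrm{id},f')\to B'$, where the first map includes the end of $\mathrm{Cyl}(\mathrm{id})$. The second map is in $\mathcal E_r$ by (1) and the cylinder square. The cobase change of the first along $f$ is $B\to\mathrm{Cyl}(f,f')$. That square becomes a pushout under $\gamma N$, by (1) and the pasting law applied to two cylinder squares. So the first map is flat, and Cisinski's result applies.

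If $i$ is flat, the retractions in (1) map the cylinder square of $(f,i)$ to the strict pushout square. Applying $\gamma N$ shows that this map is objectwise in $\mathcal E_r$. Hence $F$ preserves pushouts along flat maps. ∎

Let $\mathcal C$ have finite colimits and a terminal object. Its *Spanier–Whitehead category* $\mathrm{SW}(\mathcal C)$ is the colimit of $\mathcal C_*\xrightarrow{\Sigma}\mathcal C_*\xrightarrow{\Sigma}\cdots$. It is stable, and exact functors out of it correspond to right exact functors from $\mathcal C$ to stable categories [Lu, §C.1.1]. Put
$$\mathcal T=\mathrm{SW}(\mathbf M[\mathcal E_r^{-1}]),\qquad\mathcal T^+=\mathrm{SW}(\mathbb N\mathbf{Met}[\mathcal E_r^{-1}]).$$
In either category write $h(X)=\Sigma^\infty X_+$ and $\tilde h(X)=\operatorname{fib}(h(X)\to h(*))$. We obtain exact functors
$$\bar N\colon\mathcal T\to\mathcal D_r,\qquad\bar N\colon\mathcal T^+\to\mathcal D_r^+,\qquad\bar Nh\simeq\gamma N.$$

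Every object is a shift of some $\tilde h(X)$ with $X\neq\emptyset$. If $\bar N\tilde h(X)=0$, then $X\to*$ lies in $\mathcal E_r$, so $\tilde h(X)=0$. Thus **$\bar N$ is conservative**, and consequently it detects pushouts. In particular
$$\Sigma\tilde h(X)\simeq\tilde h(\mathrm{Cyl}(X\to*,X\to*)),\tag{2}$$
and the space on the right is connected.

## 4. Causal posets and double cones

We now construct a way back from filtered complexes to metric spaces. The constructions take values in $\mathcal T^+$ in general, and in $\mathcal T$ when the spaces involved are finite and acyclic.

### 4.1. Causal posets

For $m\in\mathbb N\cup\{\infty\}$, let $\mathrm{Cau}_mX$ be the set of pairs $(x,s)$ with $x\in X$, $s\in\mathbb N$ and $s\le m$. Following [TY], order it by
$$(x,s)\le(x',s')\iff d(x,x')\le s'-s.$$
Give it the distance $s'-s$ on such pairs and $\infty$ otherwise. This is an acyclic $\mathbb N$-metric space, and its nerve is the nerve of the poset. The projection to $X$ is $1$-Lipschitz.

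**Lemma 4.1.1.** *For finite $\ell$, the projection $\mathcal N\mathrm{Cau}_\ell X\to F_\ell\mathcal NX$ is a weak equivalence.*

*Proof.* It suffices to show that the pullback to each simplex $(x_0,\dots,x_n)$ is contractible. This pullback is the nerve of the set $[n]\times\{0,\dots,\ell\}$, ordered by
$$(i,s)\le(j,s')\iff i\le j\text{ and }d(x_i,x_j)\le s'-s.$$
Let $c_i\le\ell$ be the length of $(x_0,\dots,x_i)$. The maps $(i,s)\mapsto(i,\min(s,c_i))$ and $(i,s)\mapsto(i,c_i)$ are monotone. The first lies below both the identity and the second. The second factors through $[n]$, so the identity is null-homotopic. ∎

### 4.2. The double cone

**Definition 4.2.1.** A *triple* $(X,\alpha,\beta)$ is an $\mathbb N$-metric space with functions $\alpha,\beta\colon X\to\mathbb N$ such that
$$\alpha(y)\le\alpha(x)+d(x,y),\qquad\beta(x)\le d(x,y)+\beta(y).$$
Maps of triples do not increase $\alpha$ or $\beta$. Let $\mathcal N(X,\alpha,\beta)$ be $\mathcal NX$, with $(x_0,\dots,x_n)$ given the weight $\alpha(x_0)+\text{length}+\beta(x_n)$.

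The *double cone* is $\hat X=\{\bot\}\sqcup X\sqcup\{\top\}$, with
$$d(\bot,x)=r+\alpha(x),\qquad d(x,\top)=r+\beta(x),\qquad d(\bot,\top)=2r,$$
and all other new distances infinite. Its *corners* are the subspaces $X$, $\hat X\setminus\top$, $\hat X\setminus\bot$ and $\hat X$, which form a square. Let $G(X,\alpha,\beta)$ be $\Sigma^{-2}$ of the total cofibre of $h$ applied to this square.

For a space $K$ filtered by $\mathbb N$, put $\tilde\Sigma^\infty K=\operatorname{fib}(\Sigma^\infty_+K\to S^0)$. If $K$ has a base point of weight $0$, this is its reduced suspension spectrum.

**Proposition 4.2.2.**

1. *There is a natural equivalence $\bar NG(X,\alpha,\beta)\simeq\gamma\tilde\Sigma^\infty\mathcal N(X,\alpha,\beta)$.*
2. *For $X\ne\emptyset$, there is a natural equivalence $G(X,0,0)\simeq\tilde h(X)$.*
3. *The map $G(\mathrm{Cau}_mX,s,0)\to G(X,0,0)$ is an equivalence if $m=\infty$, or if $X\in\mathbf M$ and $m$ is large.*

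*Proof.* (1) Deleting $\bot$ or $\top$ from a tuple with another entry lowers its length by at least $r$. By Lemma 3.1.1, both inclusions
$$\mathcal NX\subset\mathcal N(\hat X\setminus\top),\qquad\mathcal N(\hat X\setminus\top)\cup\mathcal N(\hat X\setminus\bot)\subset\mathcal N\hat X$$
give cofibrations. So the total cofibre is computed by the levelwise quotient of the second inclusion.

This quotient is trivial below level $2r$. In level $\ell+2r$ its cells are the tuples $(\bot,x_0,\dots,x_n,\top)$, where $(x_0,\dots,x_n)$ is empty or lies in $K=F_\ell\mathcal N(X,\alpha,\beta)$. It is therefore $(K*\Delta^1)/(K*\partial\Delta^1)\simeq\Sigma(K*S^0)$. So its suspension spectrum is $\sigma^2\tilde\Sigma^\infty\mathcal N(X,\alpha,\beta)$.

(2) The corners $\hat X\setminus\top$ and $\hat X\setminus\bot$ are $r$-contractible to their cone points. For $\hat X$, choose $x_0\in X$ and let $\phi$ send $\top$ to $x_0$ and everything else to $\bot$. Then $\phi$ is $1$-Lipschitz, and $d(\bot,\phi y)\le r$ and $d(\phi y,y)\le r$ for all $y$. So $\hat X$ is also $r$-contractible. The total cofibre is then $\Sigma^2\tilde h(X)$.

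(3) Level $\ell$ of $\mathcal N(\mathrm{Cau}_mX,s,0)$ is $\mathcal N\mathrm{Cau}_{\min(\ell,m)}X$. Apply Lemma 4.1.1, part (1) and conservativity. ∎

### 4.3. Weighted posets

**Definition 4.3.1.** A *weighted poset* is a finite connected poset $Q$ with a monotone function $w\colon Q\to\mathbb N$ taking the value $0$. Maps are monotone and do not increase weights. Filter the realization $|Q|$ by the subposets $Q_\ell=\{w\le\ell\}$. Call $Q$ *admissible* if $D_{n,\ell}(\tilde\Sigma^\infty|Q|)=0$ whenever $n>\ell$.

Let $TQ$ be $Q$ with distance $1$ from $q$ to $q'$ when $q<q'$, and $\infty$ for other distinct pairs. For $m\ge\max(1,\dim Q,\max w)$, define the triple
$$Q^\sharp=(\mathrm{Cau}_mTQ,\alpha,\beta),\qquad\alpha(q,s)=s,\quad\beta(q,s)=\max(w(q)-s,0).$$
This is functorial in $Q$. Put $g(Q)=G(Q^\sharp)\in\mathcal T$.

**Proposition 4.3.2.**

1. *For admissible $Q$, there is a natural equivalence $\bar Ng(Q)\simeq\gamma\tilde\Sigma^\infty|Q|$.*
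2. *For connected $X\in\mathbf M$, there is an admissible $Q$ with $g(Q)\simeq\tilde h(X)$.*

*Proof.* (1) A chain ending at $(q,s)$ has weight $\max(w(q),s)$ in $\mathcal N(Q^\sharp)$. So level $\ell$ is $\mathcal N\mathrm{Cau}_{\min(\ell,m)}TQ_\ell$. The length of a nondegenerate simplex of $TQ_\ell$ is its dimension. By Lemma 4.1.1, the projection $\mathcal N(Q^\sharp)\to|Q|$ is therefore equivalent in level $\ell$ to the inclusion $\mathrm{sk}_\ell|Q_\ell|\subset|Q_\ell|$.

For $n\le\ell$, this inclusion is onto on $H_n$ in level $\ell$ and bijective on $H_n$ in level $\ell+r$. So it is bijective on $D_{n,\ell}$. For $n>\ell$ both groups $D_{n,\ell}$ vanish. Now apply Proposition 4.2.2(1).

(2) Let $Q=\mathrm{Cau}_{m'}X$ with $m'$ large, weighted by the time coordinate $s$. It is admissible because $\dim Q_\ell\le\ell$. The rule $q\mapsto(q,s(q))$ defines a map of triples $(\mathrm{Cau}_{m'}X,s,0)\to Q^\sharp$, since $s$ is strictly increasing. On filtered nerves it is a section of the projection in (1). So it induces an equivalence on $G$, and Proposition 4.2.2 finishes the proof. ∎

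By conservativity, enlarging $m$ does not change $g(Q)$. When finitely many posets are involved, we use a single $m$ for all of them.

## 5. The stable homotopy theory of finite metric spaces

We now prove Theorem A for metric spaces and compute the stable maps between spheres.

### 5.1. The main theorem

**Theorem 5.1.1.** *The filtered nerve induces an equivalence $\bar N\colon\mathrm{SW}(\mathbf M[\mathcal E_r^{-1}])\to\mathrm{Eff}_r^f$.*

*Proof.* The main task is to show that $\bar N$ is full on homotopy categories. Call a morphism $\bar NA\to\bar NA'$ *realizable* if it is the image of a morphism $A\to A'$. Realizable morphisms are closed under composition, suspension and desuspension. By conservativity, the inverse of a realizable isomorphism is realizable.

By (2) and Proposition 4.3.2, any two objects of $\mathcal T$ have a common suspension of the form $g(Q),g(Q')$, with $Q$ and $Q'$ admissible. Choose base points of weight $0$, and put $Y=\Sigma^\infty|Q|$ and $Y'=\Sigma^\infty|Q'|$. We must realize every $\varphi\colon\gamma Y\to\gamma Y'$.

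*Step 1: maps of filtered spaces are realizable.* Let $u\colon|Q|\to|Q'|$ be a filtered continuous map between admissible posets. A simplicial approximation moves each point within the carrier of its image, so it is filtered and filtered homotopic to $u$. Passing to face posets and using last-vertex maps, we represent $u$ by maps of weighted posets
$$Q\leftarrow\mathrm{Sd}^jQ\to Q'.$$
The left map is a levelwise equivalence. Now apply $g$.

*Step 2: suspension.* Let $CQ$ consist of $Q$, a second copy $\{q^+\}$ of $Q$, and a vertex $v$. Impose $q<q'^+$ for $q\le q'$, and $v<q^+$ for all $q$. Put $w(q^+)=w(q)+r$ and $w(v)=0$. In level $\ell$, the space $|CQ|$ is $|Q_\ell|$ with a cone on $|Q_{\ell-r}|$ attached, so $\tilde\Sigma^\infty|CQ|$ is acyclic.

Let $SQ$ be the union of two copies of $CQ$ along $Q$. Collapsing the second cone and the cone on the base point gives a map of squares
$$\begin{matrix}Y&\to&\Sigma^\infty|CQ|\\\downarrow&&\downarrow\\\Sigma^\infty|CQ|&\to&\Sigma^\infty|SQ|\end{matrix}\qquad\longrightarrow\qquad\begin{matrix}Y&\to&Y/t\\\downarrow&&\downarrow\\0&\to&\sigma Y.\end{matrix}$$
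The map $Y\to\Sigma^\infty|CQ|$ is a cofibration, because its composite to $Y/t$ is one. So both squares become pushouts in $\mathcal D_r$, with zero middle corners. Hence the collapse $c\colon\Sigma^\infty|SQ|\to\sigma Y$ lies in $W_r$, and $SQ$ is admissible.

Since $\bar N$ detects pushouts and zero objects, the square of posets gives an equivalence $g(SQ)\simeq\Sigma g(Q)$. The right-hand square above defines the equivalence $\gamma\sigma\simeq\Sigma\gamma$. So $\bar N$ takes $g(SQ)\simeq\Sigma g(Q)$ to $c$. Thus $c$ and its iterates are realizable isomorphisms.

*Step 3: fullness.* Write $\varphi=\gamma(b)^{-1}\gamma(a)$, with $a\colon Y\to Z$ and $b\colon Y'\to Z$ in $\mathcal F$, and $b\in W_r$. All the objects have finitely many cells. For large $j$, the Freudenthal theorem shows that $\sigma^ja$ and $\sigma^jb$ come from maps of finite pointed filtered complexes. We may take their common target to be connected and filtered by $\mathbb N$. Replace it by a levelwise equivalent filtered simplicial complex, with face poset $Q''$.

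Precomposing with the iterated collapses gives filtered maps
$$|S^jQ|\to|Q''|\leftarrow|S^jQ'|.$$
The right map induces an isomorphism on $D$, so $Q''$ is admissible. Both maps are realizable by Step 1. By Step 2, $\Sigma^j\varphi$ is realizable, and so is $\varphi$.

*Step 4: faithfulness.* Suppose $\bar Nf=0$ for some $f\colon A\to A'$, and let $i\colon A'\to\operatorname{cofib}f$. Then $\bar Ni$ has a retraction, which by fullness is $\bar Ne$ for some $e$. By conservativity $ei$ is invertible. Since $if=0$, it follows that $f=0$. As $\bar N$ is exact, it is fully faithful on mapping spectra.

*Step 5: the image.* For $X\in\mathbf M$, the group $H_n(\mathrm{gr}_wNX)$ vanishes unless $0\le n\le w$. So the image lies in $\mathrm{Eff}_r^f$ by Lemma 2.1.4. Conversely, let $1\le n\le w$. Triangulate $S^n$, and give one vertex weight $0$ and all other faces weight $w$. The face poset is admissible and realizes $S^n(w)$. These spheres generate $\mathrm{Eff}_r^f$. ∎

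### 5.2. Spheres and the Adams filtration

The theorem lets us regard $S^n(w)$, for $0\le n\le w$, as an object of $\mathcal T$. The $r$-sphere of dimension $n$ from [LRW, §7.3] is $S^n(rn)$.

The functor $Y\mapsto\Lambda\otimes\operatorname{colim}Y$ inverts $W_r$, so every stable map has an underlying map of $\Lambda$-local spectra. Recall that a map has *Adams filtration at least $s$* if it is a composite of $s$ maps that vanish on homology.

**Corollary 5.2.1.** *Let $p>0$, and put $s=\lceil(v-w)/r\rceil$. Whenever both spheres belong to $\mathcal T$,*
$$\mathrm{Hom}_{\mathcal T}(S^{m+n}(w),S^m(v))\cong\pi_{n,n+s}S^{0,0}.$$
*For $s\ge0$, the underlying maps of these morphisms are exactly the elements of $\pi_nS^0\otimes\Lambda$ of Adams filtration at least $s$.*

*Proof.* By Theorem 5.1.1 and Proposition 2.3.2, the group is $\mathrm{Hom}_{\mathcal D_1}(S^n(-s),S^0)$. Proposition 2.2.1 gives the formula.

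Represent an element by $S^n(-s)\to Z\leftarrow S^0$, with the right map in $W_1$. Then $D_{*,\ell}(Z)=0$ for $\ell<0$. So $Z_{-s}\to\cdots\to Z_0$ is a composite of $s$ maps that vanish on homology.

Conversely, take a map of Adams filtration at least $s$. By compactness, a unit multiple of it is a composite $S^n=Z_{-s}\to\cdots\to Z_0=S^0$ of such maps between finite spectra. Extend this by zero in lower levels and constantly in higher levels. Then $S^0\to Z$ lies in $W_1$, and $S^n(-s)\to Z\leftarrow S^0$ is the required morphism. ∎

## 6. Homology theories on all metric spaces

We now remove the assumptions of finiteness and acyclicity. Infinite spaces supply new acyclic objects, and their effect is a completion.

### 6.1. A Hurewicz lemma

Let $Z_p$ be the filtered spectrum that is $0$ in negative levels and $S^0$ in the others. Its transition map into level $r$ is multiplication by $p$, and its later and earlier maps between spheres are identities. The maps $S^0\to Z_p\leftarrow S^0(r)$ define
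$$\tilde p\colon\mathbb S(0)\to\mathbb S(r),\qquad\tau^r\tilde p=p.$$
Call $Z\in\mathrm{Syn}_r$ *periodic* if $\tilde p\colon Z\to Z(r)$ is an equivalence. If $p=0$, then $\tilde p=0$ and only the zero object is periodic.

Call $Z$ *connective* if it is built from the $\mathbb S(j)$ by colimits and extensions. Extend $D$ to $\mathrm{Syn}_r$ by filtered colimits.

**Lemma 6.1.1.** *If $Z$ is connective and $D(Z)=0$, then $Z$ is periodic.*

*Proof.* Put $\pi_nZ=\bigoplus_j\mathrm{Hom}(\Sigma^n\mathbb S(j),Z)$. We claim that
$$\pi_n\mathbb S(0)=0\quad(n<0),\qquad\pi_0\mathbb S(0)/\tilde p\cong\Bbbk[\tau]=D_{0,*}\mathbb S(0).$$
This is clear for $p=0$, so let $p>0$, and first let $r=1$.

By [Ps, Lemma 4.56 and Theorem 4.58], the homotopy of $S^{0,0}/\tau$ is the Adams $E_2$-term, and $\pi_{n,w}S^{0,0}=\pi_nS^0\otimes\Lambda$ for $w\le n$. In stems at most $1$, the $E_2$-term is spanned by the powers of $h_0$ and, for $p=2$, by $h_1$. These classes lift to $S^{0,0}$, using $\tilde p$ and the lift of $\eta$ from Corollary 5.2.1. So $\tau$ is injective in stems at most $0$. Hence the negative stems vanish, and Corollary 5.2.1 determines the zero stem. Proposition 2.3.2 then gives, for every $r$,
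$$\pi_0\mathbb S(0)=\Lambda[\tau,\tilde p]/(\tau^r\tilde p-p),$$
which proves the claim.

By attaching cells, an object is therefore connective exactly when its negative homotopy groups vanish. For connective $Z$, the natural map $\pi_0Z/\tilde p\to D_{0,*}Z$ is an isomorphism: both sides are right exact, and they agree on sums of spheres.

Now suppose $D(Z)=0$, and let $Z'$ be the cofibre of $\tilde p$ on $Z$. Then $Z'$ is connective, $D(Z')=0$, and $\tilde p^2$ annihilates $\pi_*Z'$. Its lowest nonzero homotopy group would vanish modulo $\tilde p$, which is impossible. So $Z'=0$. ∎

### 6.2. The universal homology theory

**Definition 6.2.1.** An *$r$-homology theory* is a functor $F$ from $\mathbb N\mathbf{Met}$ to a presentable stable $\infty$-category that inverts $\mathcal E_r$, sends $\emptyset$ to $0$, takes cylinder squares to pushouts, and preserves filtered colimits.

The *$\tilde p$-completion* $L\colon\mathrm{Eff}_r\to\mathrm{Eff}_r^\wedge$ is the quotient by the periodic objects. These are generated by the telescopes $\mathbb S(j)[\tilde p^{-1}]$ of effective spheres, since inverting $\tilde p$ preserves colimits and fixes periodic objects.

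Let $\Gamma\colon\mathrm{Fil}=\mathrm{Ind}(\mathcal F)\to\mathrm{Syn}_r$ extend $\gamma$ by filtered colimits.

**Theorem 6.2.2.** *The functor $\Phi=L\Gamma N$ is the universal $r$-homology theory. That is, composition with $\Phi$ is an equivalence from colimit-preserving functors $\mathrm{Eff}_r^\wedge\to\mathcal C$ to $r$-homology theories with values in $\mathcal C$.*

*Proof.* *Step 1: $\Phi$ is a theory.* The functor $N$ preserves filtered colimits, and every space is a filtered colimit of finite spaces. For finite $X$, the truncations $(NX)^{\le m}$ belong to $\mathcal F$. By Lemma 2.1.4, $\Gamma NX$ is therefore effective and connective.

For a finite span, the truncations of its cylinder square are pushouts along cofibrations, by Lemma 3.1.1. Passing to filtered colimits shows that $\Gamma N$ takes all cylinder squares to pushouts. If $f\in\mathcal E_r$, the cofibre of $\Gamma Nf$ is connective and has $D=0$. It is periodic by Lemma 6.1.1, so $\Phi$ inverts $f$.

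*Step 2: a theory is determined by its restriction to $\mathbf M$.* By Proposition 3.2.1, a theory $F$ induces an exact functor on $\mathcal T^+$. Its restriction to $\mathbf M$ induces a colimit-preserving functor $\hat F$ on $\mathrm{Ind}(\mathcal T)=\mathrm{Eff}_r$.

Put $X^\circ=\mathrm{Cyl}(X_+\to*,X_+\to*)$, where $X_+=X\sqcup*$. By (2) and Proposition 4.2.2, there is a natural equivalence in $\mathcal T^+$
$$h(X)\simeq\Sigma^{-1}G(\mathrm{Cau}_\infty X^\circ,s,0).$$
For finite $X$, even if it has cycles, each $\mathrm{Cau}_mX^\circ$ belongs to $\mathbf M$. So we can define
$$\Psi(X)=\operatorname{colim}_m\Sigma^{-1}G(\mathrm{Cau}_mX^\circ,s,0)\in\mathrm{Ind}(\mathcal T),$$
and extend $\Psi$ to all spaces by filtered colimits. Each corner for $m=\infty$ is the union of the corners for finite $m$. As $F$ preserves filtered colimits, we get $F\simeq\hat F\Psi$, naturally in $F$.

*Step 3: $\hat F$ kills the telescopes.* We may assume $p>0$. For $1\le n\le w$, triangulate the pointed mapping telescope of degree $p$ maps $S^n\to S^n\to\cdots$. Let its $i$-th stage appear in weight $w+ir$.

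The finite stages give admissible posets $Q_0\subset Q_1\subset\cdots$. The objects $g(Q_i)$ are the spheres $S^n(w+ir)$, and the maps between them are $\tilde p$. Their colimit is thus $\Sigma^n\mathbb S(w-rn)[\tilde p^{-1}]$.

Let $Q_\infty^\sharp$ be the union of the triples $Q_i^\sharp$, formed with $m\to\infty$. The infinite telescope is acyclic, so $\bar NG(Q_\infty^\sharp)=0$ by the proof of Proposition 4.3.2(1). By conservativity, $G(Q_\infty^\sharp)=0$ in $\mathcal T^+$. Since $F$ preserves filtered colimits, $\hat F$ kills $\operatorname{colim}g(Q_i)$. Every effective telescope arises in this way, up to suspension. Hence $\hat F\simeq\bar FL$ for a unique $\bar F$.

Finally, $\hat\Phi=L$ by construction. Step 2 gives $\Phi\simeq L\Psi$, and then $F\simeq\bar FL\Psi\simeq\bar F\Phi$. So $F\mapsto\bar F$ and $\bar F\mapsto\bar F\Phi$ are mutually inverse. ∎

## 7. The case of directed graphs

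We regard a directed graph as an $\mathbb N$-metric space through its shortest path metric. Our cylinders and cones contain gaps of length $r$, and we now fill these with directed paths. This changes nothing when $r=1$. For $r\ge2$, it requires a small change to the comparison functor.

### 7.1. Cylinders of directed graphs

Let $N'X$ be defined like $NX$, except that the vertices have weight $1-r$. The map $NX\to N'X$ is an isomorphism on $D_{n,\ell}$ for $\ell\ge0$. In negative levels, the only nonzero groups are
$$D_{0,\ell}(N'X)=H_0(\mathcal NX)\qquad(1-r\le\ell<0).$$
Here we use that $F_1\mathcal NX$ has the same components as $\mathcal NX$. Consequently $\mathcal E_r=N'^{-1}W_r$. For connected $X$, the reduced versions of $\gamma NX$ and $\gamma N'X$ are naturally equivalent.

For a map of graphs $f\colon A\to B$, form $\mathrm{Cyl}'(f)$ from $B\sqcup A$ by adding a directed path of length $r$ from $fa$ to $a$, for each vertex $a$. Define $\mathrm{Cyl}'(f,f')$ and cylinder squares accordingly.

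**Proposition 7.1.1.** *The results of §3.2 hold for directed graphs and for finite acyclic directed graphs, with $N'$ and $\mathrm{Cyl}'$ in place of $N$ and $\mathrm{Cyl}$.*

*Proof.* The only fact needing a new argument is that $N'A\to N'\mathrm{Cyl}'(f)$ is a cofibration. Let $U$ be the complement of $B$. Let $e\colon U\to A$ send each new vertex to the end of its path; this is a map of graphs. Define
$$\pi(x_0,\dots,x_n)=\begin{cases}(ex_0,\dots,ex_n)&x_0\in U,\\0&x_0\in B.\end{cases}$$
This is a filtered retraction. The map $\partial\pi-\pi\partial$ vanishes except on tuples with $x_0\in B$ and $x_1\in U$, where its value is $-(ex_1,\dots,ex_n)$.

Suppose some entry lies in $A$, and let $x_i$ be the first. Then $(x_0,\dots,x_i)$ has length at least $r+d(ex_1,x_i)$, so the weight drops by at least $r$.

Otherwise $x_1,\dots,x_n$ lie on a single new path. The value is then degenerate unless $n=1$. In that case it is a vertex, of weight $1-r$, while the original tuple has weight at least $1$. So Lemma 3.1.1 applies. ∎

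For $r\ge2$ the inclusion $\mathbf{DiGraph}\to\mathbb N\mathbf{Met}$ does not preserve homotopy pushouts. The suspension of two points is $S^1(1)$ for graphs and $S^1(r)$ for metric spaces.

### 7.2. Double cones of directed graphs

**Lemma 7.2.1.** *Let $Y$ be an $\mathbb N$-metric space with a point $\bot$ and a nonempty subset $A\not\ni\bot$, such that for all $y\ne\bot$*
$$d(y,\bot)=\infty,\qquad d(\bot,y)=r+\min_{a\in A}d(a,y).$$
*Suppose any two points of $A$ are joined by a zigzag of pairs $(y,y')$ with $y\in A$ and $d(y,y')=1$. Obtain $Y'$ by attaching a directed path $P_a$ of length $r$ from $\bot$ to each $a\in A$. Then $Y\to Y'$ belongs to $\mathcal E_r$.*

*Proof.* We first show that
$$F_\ell\mathcal NY\cup\bigcup_aF_\ell\mathcal NP_a\ \subset\ F_\ell\mathcal NY'\tag{3}$$
is a homology isomorphism for every $\ell$. It suffices to treat the associated graded complexes, whose differential deletes interior entries when this preserves length.

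A relative generator consists of a head in $P_a\setminus a$ ending at a new vertex $v$, followed by a tail $(y_1,\dots,y_j)$ in $Y$. The tail is neither empty nor $(a)$. Filter by the number of entries in the head. We have $d(v,y)=d(v,a)+d(a,y)$ for $y\in Y$. So each quotient is contracted by inserting $a$ before $y_1$ when $y_1\ne a$, and sending the other generators to zero. This proves the claim about (3).

The simplicial set $F_\ell\mathcal NP_a$ is contractible for $\ell\ge1$, and $F_\ell\mathcal N\{\bot,a\}$ is contractible for $\ell\ge r$. So $F_\ell\mathcal NY\to F_\ell\mathcal NY'$ is a homology isomorphism for $\ell\ge r$. For $1\le\ell<r$, it has the homological effect of attaching an arc from $\bot$ to each $a$.

It follows that the map on $D_{n,\ell}$ is always injective, and is surjective except possibly for $n=1$ and $1\le\ell<r$. In that case the new classes are spanned by cycles consisting of two arcs and a zigzag as in the hypothesis. In level $r+1$, each arc is homologous to $(\bot,a)$, and the triangles $(\bot,y,y')$ fill the cycle. So the new classes vanish in $D_{1,\ell}$. ∎

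**Definition 7.2.2.** A triple $(X,\alpha,\beta)$ is *graphical* if the following conditions hold.

1. $X$ is a connected directed graph, and $\alpha=\beta=0$ at some vertex.
2. $\alpha$ is the distance from $\{\alpha=0\}$, and $\beta$ is the distance to $\{\beta=0\}$.
3. Any two vertices of $\{\alpha=0\}$ are joined by a zigzag of edges starting in that set. Any two vertices of $\{\beta=0\}$ are joined by a zigzag of edges ending in that set.

For a connected graph $X$ and $m\ge1$, the triples $(X,0,0)$ and $(\mathrm{Cau}_mX,s,0)$ are graphical.

So is $Q^\sharp$, for every weighted poset $Q$. Its edges are $(q,s)\to(q',s+1)$ for $q\le q'$. A nearest vertex of $\{\beta=0\}$ to $(q,s)$ is $(q,\max(s,w(q)))$. Condition (3) holds because $Q$ is connected: use the levels $s=0,1$ for $\alpha$ and the levels $s=m-1,m$ for $\beta$. The union $Q_\infty^\sharp$ of §6.2 is graphical for the same reasons.

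**Theorem 7.2.3.** *For every $r\ge1$, the functor $N'$ induces an equivalence*
$$\mathrm{SW}\bigl(\{\text{finite acyclic directed graphs}\}[\mathcal E_r^{-1}]\bigr)\simeq\mathrm{Eff}_r^f.$$
*Moreover, $L\Gamma N'\colon\mathbf{DiGraph}\to\mathrm{Eff}_r^\wedge$ is the universal $r$-homology theory on directed graphs, where cylinder squares are formed with $\mathrm{Cyl}'$.*

*Proof.* Let $(X,\alpha,\beta)$ be graphical. In each corner containing $\bot$, attach a path of length $r$ from $\bot$ to every vertex with $\alpha=0$. In each corner containing $\top$, attach one from every vertex with $\beta=0$ to $\top$. By conditions (1) and (2), this gives a square of connected directed graphs, functorially in the triple. Define $G'$ from this square as $G$ was defined.

By Lemma 7.2.1 and its dual, the inclusion of each old corner in the new one belongs to $\mathcal E_r$. Total cofibres can be computed from reduced objects, and the reduced versions of $\gamma N$ and $\gamma N'$ agree on connected graphs. Hence
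$$\bar N'G'(X,\alpha,\beta)\simeq\gamma\tilde\Sigma^\infty\mathcal N(X,\alpha,\beta)$$
naturally. For $(X,0,0)$ the three larger corners still have $\tilde h=0$. So Proposition 4.2.2 holds for graphical triples, with $G'$ in place of $G$.

Every triple used in Proposition 4.3.2, Theorem 5.1.1 and Theorem 6.2.2 is graphical when the spaces concerned are graphs. Those arguments therefore apply with $G'$, $N'$ and $\mathrm{Cyl}'$, using Proposition 7.1.1. For the statements about effective images, note that $N'=N$ when $r=1$, and that every sphere is effective when $r\ge2$. ∎

In particular, Corollary 5.2.1 computes the stable maps between spheres of directed graphs. Inverting $\tau$ recovers the $p$-local suspension spectrum of the unfiltered nerve $\mathcal NX$, whose homology is the target of the MPSS.
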